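\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Linear operators and arbitrary small targets]{A second main theorem for linear operators with arbitrary small targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halburd and Korhonen proved a second main theorem for a linear operator $L$ and small targets in the kernel of $L$. For differential, difference and $q$-difference operators and their combinations, we remove the kernel condition from the resulting defect relation, together with the loss caused by the order of $L$. Our inequality holds unless the function solves one algebraic differential-difference equation, determined by $L$, the targets and the permitted error. In particular, the defect relation over all small functions which Halburd and Korhonen conjectured for the difference operator is true for functions that solve no such equation. Examples show that it is false in general.
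\end{abstract}

\maketitle

\section{Introduction}

The targets in Nevanlinna's second main theorem are constants, that is, functions annihilated by the derivative. Osgood \cite{osgood} and Steinmetz \cite{steinmetz} allowed arbitrary small targets at the cost of the ramification term, and Yamanoi \cite{yamanoi04} restored the part of this term which lies over the targets. In another direction, Halburd and Korhonen \cite{hk14} replaced the derivative by a linear operator $L$ obeying a logarithmic derivative estimate. For $L(f)\not\equiv0$ and small targets $a_1,\ldots,a_q\in\ker(L)$ they obtained
\begin{equation}\label{HK}
\begin{split}
(q-1)T(r,f)&+2N(r,f)-N(r,L(f))+N\Big(r,\frac1{L(f)}\Big)\\
&\le N(r,f)+\sum_{j=1}^qN\Big(r,\frac1{f-a_j}\Big)+S(r,f).
\end{split}
\end{equation}
For the difference operator the kernel condition says that the targets are periodic. It is present in \cite{hk06} and in the later extension to holomorphic curves \cite{klt}. In the section on open problems in \cite{hk06} it is conjectured that the difference defect relation holds without it.

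In this paper the targets are arbitrary small functions. Our main result, Theorem~\ref{general}, gives
\begin{equation}\label{main}
\begin{split}
(q-1-\varepsilon)T(r,f)&+2N(r,f)-N(r,g)+N_L^*(r,f)\\
&\le N(r,f)+\sum_{j=1}^qN\Big(r,\frac1{f-a_j}\Big)+S(r,f)
\end{split}
\end{equation}
for operators built from derivatives, shifts and dilations. Here $N_L^*$ counts the zeros of $L(f-a_j)$ lying over $a_j$, and $g$ may be taken to be $L(f)$ or $f'$. The first choice extends to all small targets the part of \eqref{HK} which yields the defect relation. The second is new even for targets in the kernel: for a differential operator of order $n$ it lowers the bound for the sum of the finite defects from $n+1$ to $2$. The excluded equation $L(f)=0$ is replaced by an algebraic differential-difference equation $P(f)=0$, which depends only on $L$, the targets and $\varepsilon$. We also obtain a Gol'dberg-type inequality for arbitrary linear differential operators, and Cartan's theorem with truncation at level one, with exceptions of the same kind.

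An exceptional equation cannot be avoided. The conjecture of \cite{hk06} is false as it stands, and even for the first difference operator the number of shifts in $P$ admits no bound in terms of $L$ alone (Example~\ref{shifts}). Nor can all the zeros of $L(f)$ be retained in \eqref{main} (Example~\ref{sharp}). We do not determine the exceptional functions, and we do not know whether $P$ can be chosen free of derivatives when $L$ is. For $L(f)=f'$, Yamanoi's theorem needs no exception, so our results do not supersede it.

The proof replaces $L(f)$ by a fractional power of an auxiliary differential polynomial. The use of such polynomials for moving targets goes back to Osgood \cite{osgood}. Counting weighted polynomials in derivatives of high order is the method of Green and Griffiths \cite{gg}, and the concentration on a simplex used in Lemma~\ref{degree} is an idea of Demailly \cite{demailly}; see also Cadorel \cite{cadorel}. The key step here is Lemma~\ref{vanishing}, which relates the order of vanishing of almost every such polynomial to the codimension of a local condition. Its proof uses Okounkov's device of counting leading exponents, as in \cite{lm}. Standard facts from Nevanlinna theory can be found in \cite{hayman}.

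\section{A second main theorem for linear differential forms}

We write $\ord_zh$ for the order of a meromorphic function $h$ at $z$, and $\nu_h(z)=\max\{0,-\ord_zh\}$. For a real function $\omega$ with discrete support in $\C$, let
$$
N[\omega]=N[\omega](r)=\int_1^r\sum_{|z|\le s}\omega(z)\,\frac{ds}{s}.
$$

Let $K\supset\C$ be a field of meromorphic functions in $\C$ which is closed under $\partial=d/dz$. Let $K\{x\}$ be the ring of polynomials over $K$ in the variables $x_s^{(i)}$, where $1\le s\le p$ and $i\ge0$. A \emph{form} is an element $\Lambda\in K\{x\}$ of degree one, and $\Lambda^0$ is $\Lambda$ with its constant term removed. Forms are \emph{independent} if their parts $\Lambda^0$, together with all their derivatives, are linearly independent over $K$. This is linear independence in a $p$-dimensional space over the skew field of fractions of $K[\partial]$. Fix a finite set $\cL$ of forms containing $x_1,\ldots,x_p$. A \emph{basis} is a set of $p$ independent forms in $\cL$.

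Put $\cO=K[[t]]$, and give $K((t))$ the $K$-linear derivation $d/dt$. The Taylor map $\alpha\mapsto\hat\alpha=\sum_i\alpha^{(i)}t^i/i!$ embeds $K$ in $\cO$ as a differential ring. Applying it to the coefficients of $Q\in K\{x\}$ gives an operator $\hat Q:K((t))^p\to K((t))$. We say that a non-empty $K$-affine subspace $W\subset K((t))^p$ has \emph{level} $M$ if $W+t^M\cO^p=W\subset t^{-M}\cO^p$. Its \emph{codimension}
$$
c(W)=pM-\dim_K(W/t^M\cO^p)
$$
does not depend on $M$, and may be negative. For $\bk=(k_\Lambda)\in\Z^{\cL}$ let $|\bk|=\max|k_\Lambda|$ and
$$
W_\bk=\{h\in K((t))^p:\ord_t\hat\Lambda^0(h)\ge k_\Lambda\text{ for all }\Lambda\in\cL\}.
$$

Let $\bff=(f_1,\ldots,f_p)$ be meromorphic, with $\Lambda(\bff)\not\equiv0$ for all $\Lambda\in\cL$. Put $T(r,\bff)=\sum_sT(r,f_s)$, $\bk(z)=(\ord_z\Lambda(\bff))_{\Lambda\in\cL}$ and $c(z)=c(W_{\bk(z)})$. Our ramification weight is
$$
\omega(z)=\begin{cases}c(z)-1&\text{if some $f_s$ has a pole at $z$,}\\ \max\{c(z)-1,0\}&\text{otherwise.}\end{cases}
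$$
Thus a point at which $\bff$ satisfies $c\ge1$ independent conditions is counted $c-1$ times. The minimum over bases in the next theorem is modelled on Vojta's version of Cartan's theorem \cite{vojta}.

\begin{theorem}\label{forms}
For every $\varepsilon>0$ there are a non-zero $P\in K\{x\}$ and a finite set $F\subset K$ such that, whenever $P(\bff)\not\equiv0$, no $\Lambda(\bff)$ with $\Lambda\in\cL$ vanishes identically and
\begin{equation}\label{formsineq}
N[\omega]\le\frac1{2\pi}\int_0^{2\pi}\min_{\mathcal B}\sum_{\Lambda\in\mathcal B}\log|\Lambda(\bff)(re^{i\theta})|\,d\theta+\varepsilon T(r,\bff)+\mathcal R(r).
\end{equation}
Here $\mathcal B$ runs over the bases, and
$$
\mathcal R(r)=O\Big(\sum_{\alpha\in F}T(r,\alpha)+\log^+T(r,\bff)+\log r\Big)
$$
outside a set of finite linear measure.
\end{theorem}

The proof needs three lemmas. If $R\in K[\partial]$ is non-zero and of order $e$, then the leading coefficient of $\hat R$ is a unit of $\cO$. Hence
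\begin{equation}\label{ode}
\ord_t\hat Ru=\ord_tu-e\quad\text{if }\ord_tu\notin[0,e),\qquad\text{and}\qquad\hat R(t^e\cO)=\cO.
\end{equation}
In particular,
\begin{equation}\label{odecodim}
c(\{u\in K((t)):\ord_t\hat Ru\ge k\})\ge k\qquad(k\in\Z).
\end{equation}
Indeed, this space lies in $t^k\cO$ if $k\le0$, and it is a subspace of $\cO$ of codimension $k$ if $k>0$.

\begin{lemma}\label{greedy}
There is a constant $C_0\ge0$, depending only on $\cL$, such that $c(W_\bk)\le\max_{\mathcal B}\sum_{\Lambda\in\mathcal B}k_\Lambda+C_0$ for all $\bk$.
\end{lemma}

\begin{proof}
For each basis $\{\Lambda_s\}$ and each $\Lambda\in\cL$, fix a relation $R\Lambda^0=\sum_sR_s\Lambda_s^0$ with $R,R_s\in K[\partial]$ and $R\ne0$. Let $n$ bound the orders of all these operators and of the forms in $\cL$.

Given $\bk$, select a basis greedily in decreasing order of $k_\Lambda$, and write $k_s=k_{\Lambda_s}$. The relation for $\Lambda$ then involves only indices $s$ with $k_s\ge k_\Lambda$. Let $M=|\bk|$. On $h\in t^{-M}\cO^p$ impose $\ord_t\hat\Lambda_s^0(h)\ge k_s+n$ for all $s$; these are at most $\sum_s(k_s+2n+M)$ linear conditions. For each $\Lambda$, the series $u=\hat\Lambda^0(h)$ now satisfies $\ord_t\hat Ru\ge k_\Lambda$. Require also that its coefficients of $1,t,\ldots,t^{n-1}$ vanish. Then $\ord_tu\ge k_\Lambda$ by \eqref{ode}, so $h\in W_\bk$. Therefore $c(W_\bk)\le\sum_sk_s+2np+n|\cL|$.
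\end{proof}

Fix an integer $A\ge1$, and give $x_s^{(i)}$ the weight $i+A$. Let $\cV=\cV_{J,w}$ be the $K$-space spanned by the monomials of weight at most $w$ in the $D=p(J+1)$ variables $x_s^{(i)}$ with $i\le J$. Counting lattice points in a simplex gives
\begin{equation}\label{dimV}
\dim\cV\sim\frac{w^D}{D!\,\prod_{i=0}^J(i+A)^p}\qquad(w\to\infty).
\end{equation}
We say that \emph{almost every} $P\in\cV$ has a property if it holds on subspaces $\mathcal U_{J,w}\subset\cV_{J,w}$ for which
$$
\lim_{J\to\infty}\limsup_{w\to\infty}\frac{\dim(\cV_{J,w}/\mathcal U_{J,w})}{\dim\cV_{J,w}}=0.
$$
Finitely many such properties hold simultaneously for some $P\ne0$, if first $J$ and then $w$ is taken large. Put
$$
\mu=\frac{w\log J}{D+1}.
$$

Suppose that $W$ has level $M<A$. Write $W=v_0+Kv_1+\cdots+Kv_l+t^M\cO^p$, where $l=pM-c(W)$ and the $v_i$ are vectors of Laurent polynomials. With $e_s$ the standard unit vectors, the general element of $W$ is
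\begin{equation}\label{X}
X=v_0+\sum_{i=1}^l\xi_iv_i+\sum_{s=1}^p\sum_{j\ge M}\xi_{sj}t^je_s,
\end{equation}
where the $\xi$ are indeterminates. Then $\hat P(X)\in K[\xi]((t))$, and we set $\ord_WP=\ord_t\hat P(X)$.

\begin{lemma}\label{vanishing}
Let $W$ have level $M<A$, and let $\eta>0$. Then almost every $P\in\cV$ satisfies $\ord_WP\ge(c(W)-1-\eta)\mu$.
\end{lemma}

\begin{proof}
Write $c=c(W)$ and assume that $J\ge M$. If $W=\cO^p$, then $c=0$ and there is nothing to prove. Otherwise there is a polynomial $Q$ in our $D$ variables for which $\ord_WQ$ is finite and non-zero. If $W\not\subset\cO^p$, one of the $x_s$ will do. If $W\subsetneq\cO^p$, then a non-trivial equation $\beta+\sum_{s,\,i<M}\beta_{si}h_s^{(i)}(0)=0$ holds on $W$, and we take $Q=\beta+\sum\beta_{si}x_s^{(i)}$. Then $\ord_WQ>0$, while the coefficient of some $\xi_{sM}$ in $\hat Q(X)$ is non-zero by \eqref{ode}.

Fix a lexicographic order on the monomials in $\xi$. For a polynomial $P$ in our $D$ variables with $\hat P(X)\ne0$, put $\val(P)=(d,\mathbf e)$, where $d=\ord_WP$ and $\xi^{\mathbf e}$ is the leading monomial of the coefficient of $t^d$. Let
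$$
\tau=\frac{(c-1-\eta)\log J}{D+1},\qquad\mathcal U=\{P\in\cV:\ord_WP\ge\tau w\}.
$$
Filter $\cV$ by $\ord_W$. Taking the lowest coefficient embeds each graded piece $K$-linearly in $K[\xi]$, and the dimension of a space of polynomials is the number of its leading monomials. Hence $\dim(\cV/\mathcal U)$ is the number of values $(d,\mathbf e)$ of $\val$ on $\cV$ with $d<\tau w$.

The values of $\val$ span a $\Q$-space of dimension at most $D$. For $\val$ is additive on products, so if $P_1,\ldots,P_{D+1}$ had linearly independent values, distinct monomials in them would have distinct values. They would then be algebraically independent over $K$, which is impossible in $D$ variables. By the first paragraph, the coordinate $d$ is not identically zero on this space. We can therefore select $D-1$ of the indeterminates $\xi$ so that every value is determined by $d$ and the corresponding exponents $n_1,\ldots,n_{D-1}$.

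Give $t$, $\xi_i$ and $\xi_{sj}$ the weights $-1$, $1$ and $j+A$, respectively. Every term of $X$ has weight at most $A$, and every term of a series $\hat\alpha$ has weight at most $0$. So every term of $\hat P(X)$ has weight at most $w$ when $P\in\cV$. If $\rho_1,\ldots,\rho_{D-1}$ are the weights of the selected indeterminates, it follows that $\sum\rho_in_i\le w+d$. With $n_0=\lceil\tau w\rceil-d\ge0$, this reads
$$
n_0+\sum_{i=1}^{D-1}\rho_in_i\le(1+\tau)w+1.
$$
For large $J$ we have $|\tau|<1$, and comparison with \eqref{dimV} gives
\begin{equation}\label{ratio}
\limsup_{w\to\infty}\frac{\dim(\cV/\mathcal U)}{\dim\cV}\le(1+\tau)^D\,\frac{\prod_{i=0}^J(i+A)^p}{\rho_1\cdots\rho_{D-1}}.
\end{equation}

The denominator is at least the product of the $D-1$ smallest weights of the indeterminates. The $\xi_i$ and the $\xi_{sj}$ with $j\le J$ number exactly $D-c$, so this product is
$$
(1+o(1))\,J^{c-1}\prod_{j=M}^J(j+A)^p\qquad(J\to\infty).
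$$
Since $(1+\tau)^D\le e^{\tau D}=O(J^{c-1-\eta})$, the right side of \eqref{ratio} is $O(J^{-\eta})$.
\end{proof}

\begin{lemma}\label{degree}
Let $0<\eta<1$ and $\mu'=\lceil(1-\eta)\mu\rceil$. Almost every $P\in\cV$ can be written, for every basis $\{\Lambda_1,\ldots,\Lambda_p\}$, as a finite sum of terms
\begin{equation}\label{terms}
Q\prod_{s=1}^p\prod_{l=1}^{\mu'}\Lambda_s^{(j_{sl})},\qquad Q\in K\{x\},\quad\deg Q\le2p\eta\mu.
\end{equation}
\end{lemma}

\begin{proof}
Choose a monomial of $\cV$ uniformly at random, and let $n_{si}$ be the exponent of $x_s^{(i)}$. As $w\to\infty$, the vector $((i+A)n_{si}/w)$ becomes uniformly distributed on the standard $D$-dimensional simplex. There each coordinate has mean $(D+1)^{-1}$ and variance at most $(D+1)^{-2}$, and distinct coordinates are negatively correlated. So for fixed $s$ and $n$, the limit distribution of $\mu^{-1}\sum_{i=n}^Jn_{si}$ has mean
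$$
\frac1{\log J}\sum_{i=n}^J\frac1{i+A}=1+O\Big(\frac1{\log J}\Big)
$$
and variance $O(\log^{-2}J)$. By Chebyshev's inequality, almost every $P$ has degree at most $(1+\eta)p\mu$ and lies in the ideal $(x_s^{(n)},\ldots,x_s^{(J)})^{\mu'}$.

Let $\Lambda\in\cL$ have order $n$, and let $x_s^{(n)}$ occur in it. The substitution $x_s^{(n+j)}\mapsto\Lambda^{(j)}$ for $0\le j\le J-n$, with the other variables fixed, is invertible and does not increase weights. It therefore maps $\cV$ onto itself. Hence almost every $P$ lies in $(\Lambda,\Lambda',\ldots)^{\mu'}$ for all $\Lambda\in\cL$.

Given a basis, complete the forms $\Lambda_s^{(j)}$ to a system of affine coordinates for $K\{x\}$. In these coordinates each monomial of $P$ has at least $\mu'$ factors $\Lambda_s^{(j)}$ for each $s$, and its degree is still at most $(1+\eta)p\mu$. This gives \eqref{terms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
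Fix $0<\eta<1$ and an integer $M\ge1$. Let $n$ bound the orders of the forms in $\cL$, and take $A=M+n+1$. For $|\bk|\le M$ the set
$$
W'_\bk=\{h:\ord_t\hat\Lambda(h)\ge k_\Lambda\text{ for all }\Lambda\in\cL\}
$$
is either empty or a translate of $W_\bk$ of level $M+n$. Choose $J$, $w$ and $P\ne0$, with $\eta\mu\ge1$, so that the conclusion of Lemma~\ref{degree} holds, and that of Lemma~\ref{vanishing} holds for all these non-empty $W'_\bk$ and for the spaces $W_s=\cO^p+Kt^{-1}e_s$. Assume that $P(\bff)$ and all $\Lambda(\bff)$ are not identically zero.

Below, $\beta(z)$ denotes a function $C\sum_{\alpha\in F}|\ord_z\alpha|$, where $F\subset K\setminus\{0\}$ is finite. Both $C$ and $F$ may be enlarged from line to line, but they are independent of $\bff$. We abbreviate $\bk(z)$ to $\bk$ and estimate $v(z)=\mu^{-1}\ord_zP(\bff)$ in three ways.

First, $c(W_s)=-1$, so $\ord_{W_s}P\ge-3\mu$. Substitute $x_s=1/y$ and write $P=y^{-e}Q$, where the differential polynomial $Q$ is not divisible by $y$. If $X$ is the general element of $W_s$, then $1/X_s$ has order one. Its Taylor coefficients of positive index and those of the other components of $X$ are algebraically independent over $K$. Hence $\ord_{W_s}P=-e$, and $e\le3\mu$. Inverting further variables creates no new negative powers of $y$. By inverting those $x_s$ for which $f_s(z)=\infty$, we obtain at every point
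\begin{equation}\label{poles}
v(z)\ge-3\sum_s\nu_{f_s}(z)-\beta(z)\ge-3p|\bk|-\beta(z).
\end{equation}

Second, suppose that $0<|\bk|\le M$. The set $W'_\bk$ is defined by finitely many linear equations over $K$ in finitely many Laurent coefficients. If the coefficients of the forms are holomorphic at $z$, then $\bff(z+t)$ solves these equations with their coefficients evaluated at $z$. Gaussian elimination commutes with evaluation away from the zeros and poles of finitely many elements of $K$. Away from such points, therefore, $W'_\bk$ is non-empty, and $\bff(z+t)$ arises from \eqref{X} by evaluating at $z$ and giving the $\xi$ complex values. If the coefficients of $P$ are also holomorphic at $z$, the same specialisation takes $\hat P(X)$ to $P(\bff)(z+t)$. Thus $v(z)\ge c(z)-1-\eta$. At the omitted points we use \eqref{poles} and the boundedness of $c(z)$. Altogether,
\begin{equation}\label{low}
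v(z)\ge c(z)-1-\eta|\bk|-\beta(z)\qquad\text{if }0<|\bk|\le M.
\end{equation}

Third, we have $|\mu'/\mu-1|\le\eta$, so \eqref{terms} gives, for every basis $\mathcal B$,
$$
v(z)\ge\sum_{\Lambda\in\mathcal B}k_\Lambda-3p\eta|\bk|-C_P-\beta(z).
$$
The constant $C_P$ accounts for the differentiations in \eqref{terms}. By Lemma~\ref{greedy} there is an integer $M'>M$, independent of $\bff$, such that
\begin{equation}\label{high}
v(z)\ge c(z)-1-4p\eta|\bk|-\beta(z)\qquad\text{if }|\bk|>M'.
\end{equation}

Where $\bff$ has no pole, \eqref{poles} gives $v\ge-\beta$. Also $\omega=0$ where $\bk=0$, and $\omega\le(p+C_0)|\bk|$ everywhere. If $\chi$ is the indicator function of the set where $M<|\bk|\le M'$, then \eqref{poles}--\eqref{high} yield
\begin{equation}\label{order}
v\ge\omega-4p\eta|\bk|-(4p+C_0)\chi|\bk|-\beta.
\end{equation}

The representation \eqref{terms} also bounds the size of $P(\bff)$:
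\begin{equation}\label{size}
\frac1\mu\log|P(\bff)|\le\min_{\mathcal B}\sum_{\Lambda\in\mathcal B}\log|\Lambda(\bff)|+3p\eta\max_{\Lambda\in\cL}\big|\log|\Lambda(\bff)|\big|+\Psi.
\end{equation}
Here $\Psi$ is a finite linear combination of $1$, of terms $\log^+|\alpha|$ with $\alpha\in K$, and of terms $\log^+|\Lambda(\bff)^{(j)}/\Lambda(\bff)|$ with $\Lambda\in\cL$. By the lemma on the logarithmic derivative, its mean over $|z|=r$ is $\mathcal R(r)$.

Let $I(r)$ be the integral term in \eqref{formsineq}, and let $U(r)=2\sum_{\Lambda\in\cL}T(r,\Lambda(\bff))$. By the first main theorem, the sum of $N[|\bk|]$ and the mean of the maximum in \eqref{size} is at most $U(r)+O(1)$. Jensen's formula for $P(\bff)$, with \eqref{order} and \eqref{size}, now gives
\begin{equation}\label{stage}
N[\omega]\le I(r)+4p\eta U(r)+(4p+C_0)N[\chi|\bk|]+\mathcal R(r).
\end{equation}

To dispose of $\chi$, carry out the construction $H$ times, each time taking as $M$ the preceding $M'$. The functions $\chi$ have disjoint supports, so the average of the inequalities \eqref{stage} gives
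$$
N[\omega]\le I(r)+\Big(4p\eta+\frac{4p+C_0}H\Big)U(r)+\mathcal R(r).
$$
We have $U(r)\le C_1T(r,\bff)+\mathcal R(r)$, where $C_1$ depends only on $\cL$. It remains to take $\eta$ small and $H$ large. The polynomial in the theorem is the product of the $H$ auxiliary polynomials and all the forms in $\cL$.
\end{proof}

Forms of order zero already give Cartan's inequality with all multiplicities ignored, for curves which satisfy no differential equation.

\begin{corollary}
Let $\Phi=[1:f_1:\cdots:f_p]$, where the $f_s$ and all their derivatives are algebraically independent over $\C$. Let $H_0,\ldots,H_{q-1}$, $q\ge p+2$, be hyperplanes in general position, and let $\overline N(r)$ count the points of $\Phi^{-1}(\bigcup H_j)$ once each. Then for every $\varepsilon>0$,
$$
(q-p-1-\varepsilon)T(r,\Phi)\le\overline N(r)
$$
outside a set of finite linear measure.
\end{corollary}

\begin{proof}
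The hypothesis is invariant under projective transformations, so we may assume that $H_0,\ldots,H_p$ are the coordinate hyperplanes, with $H_0$ at infinity. Let $\cL$ consist of the affine equations $\Lambda_j$ of the $H_j$, $j\ge1$. Any $p$ of these are a basis. If $\lambda_j\ge0$ is the Weil function of $H_j$ along $\Phi$, then $-\log|\Lambda_j(\bff)|=\lambda_j-\lambda_0+O(1)$, and at each point at most $p$ of the $\lambda_j$ exceed a fixed constant. So the integral term in \eqref{formsineq} is at most $p\,m(r,H_0)-\sum_{j\ge1}m(r,H_j)+O(1)$. In the same way, $c(z)\ge\max_{\mathcal B}\sum_{\Lambda\in\mathcal B}k_\Lambda$ gives
$$
N[\omega]\ge\sum_{j\ge1}N(r,H_j)-pN(r,H_0)-\overline N(r)-O(1).
$$
Now apply Theorem~\ref{forms} and the first main theorem.
\end{proof}

\section{Differential operators with arbitrary targets}

In this section $S(r,f)$ denotes a quantity which is $o(T(r,f))$ outside a set of finite linear measure, and $\mathcal S(f)$ is the field of functions $a$ with $T(r,a)=S(r,f)$.

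Given a linear operator $L$ and targets $a_1,\ldots,a_q$, let $\lambda(z)$ be the largest of the following numbers: $0$; the orders $\ord_zL(f-a_j)$ for those $j$ for which $f-a_j$ vanishes at $z$; and $\ord_zL(f)$ if $z$ is a pole of $f$. We define
$$
N_L^*(r,f)=N[\lambda].
$$
For targets in $\ker(L)$ this counts, with full multiplicity, the zeros of $L(f)$ which lie over $a_1,\ldots,a_q$ or $\infty$.

\begin{theorem}\label{differential}
Let $L\in K[\partial]$ have order $n\ge1$, let $a_1,\ldots,a_q\in K$ be distinct, and let $\varepsilon>0$. There is a non-zero differential polynomial $P$ over $K$ with the following property. If $f$ is a transcendental meromorphic function with $K\subset\mathcal S(f)$ and $P(f)\not\equiv0$, then \eqref{main} holds both for $g=f'$ and for $g=L(f)$.
\end{theorem}

\begin{proof}
By the first main theorem, \eqref{main} is equivalent to
\begin{equation}\label{main2}
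N_L^*(r,f)-N(r,g)\le m(r,f)-\sum_{j=1}^qm\Big(r,\frac1{f-a_j}\Big)+\varepsilon T(r,f)+S(r,f).
\end{equation}
At each point all but one of the numbers $|f-a_j|$ are at least $\frac12\min_{i\ne l}|a_i-a_l|$. Hence
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\min_j\log|(f-a_j)(re^{i\theta})|\,d\theta\le m(r,f)-\sum_{j=1}^qm\Big(r,\frac1{f-a_j}\Big)+S(r,f).
\end{equation}

Put $b_j=L(a_j)$, and apply Theorem~\ref{forms} with $p=1$ to the forms $x$, $x-a_j$, $L(x)$ and $L(x)-b_j$. In view of \eqref{mean}, it suffices to prove that $N[\omega]\ge N_L^*(r,f)-N(r,g)-S(r,f)$. Call a point \emph{singular} if it is a zero or pole of a non-zero coefficient of $L$ or of a non-zero $b_j$. These points have counting function $S(r,f)$.

Fix $z$. Let $d$ be the largest order at $z$ of $f$ and the $f-a_j$, and let $k$ be the largest order of $L(f)$ and the $L(f)-b_j$. Then $W_{\bk(z)}=\{h:\ord_th\ge d,\ \ord_t\hat Lh\ge k\}$, so \eqref{odecodim} gives
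\begin{equation}\label{local}
c(z)\ge\max\{d,k\}\ge\lambda(z)-\min\{\nu_f(z),\nu_{L(f)}(z)\}.
\end{equation}

If $f(z)\ne\infty$ and $\lambda(z)>0$, then $d\ge1$ and $k\ge\lambda(z)$. Since $n\ge1$, we have $\hat L(t\cO)=\cO$ by \eqref{ode}, and so $c(z)\ge k+1$. Thus $\omega\ge\lambda$ wherever $f$ is finite. At a pole of $f$, \eqref{local} gives both $\omega\ge\lambda-\nu_{f'}$ and $\omega\ge\lambda-\nu_{L(f)}-1$. Moreover $\nu_{L(f)}=\nu_f+n\ge\nu_{f'}$ if the pole is not singular. For either choice of $g$, therefore, $\omega\ge\lambda-\nu_g$ holds with a loss of at most $1$ at singular points.
\end{proof}

Let $\widetilde N_L(r,a)$ count each zero of $f-a$ by the amount, if any, by which its multiplicity exceeds its multiplicity as a zero of $L(f-a)$. Put $\widetilde N_L(r,\infty)=N(r,g)-N(r,f)$ for either choice of $g$, and define
$$
\Pi_L(a,f)=1-\limsup_{r\to\infty}\frac{\widetilde N_L(r,a)}{T(r,f)}.
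$$
When $L(f)=f'$ and $a$ is constant, this is the usual $\Theta(a,f)$. As in \cite{hk14}, but without requiring $a\in\ker(L)$, we call $a$ \emph{$(L,f)$-exceptional} if every zero of $f-a$ is a zero of $L(f-a)$ of at least the same multiplicity.

\begin{corollary}\label{defect}
Let $L\in K[\partial]$ have positive order, and let $K\subset\mathcal S(f)$. If $f$ satisfies no non-trivial algebraic differential equation over $K$, then
\begin{equation}\label{defectsum}
\sum_{a\in K\cup\{\infty\}}\Pi_L(a,f)\le2.
\end{equation}
In particular, at most two elements of $K$ are $(L,f)$-exceptional.
\end{corollary}

\begin{proof}
At any point, all but the largest of the multiplicities of the zeros of the $f-a_j$ are bounded by those of the $a_i-a_j$. Hence \eqref{main} implies
$$
(q-1-\varepsilon)T(r,f)\le\widetilde N_L(r,\infty)+\sum_{j=1}^q\widetilde N_L(r,a_j)+S(r,f),
$$
and \eqref{defectsum} follows. For the last assertion take $g=f'$, so that all terms are non-negative.
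\end{proof}

The Picard-type theorem in \cite{hk14} uses $n+2$ exceptional functions in $\ker(L)$ and concludes that $L(f)=0$. By Corollary~\ref{defect}, three arbitrary ones already force a differential equation.

\begin{example}\label{sharp}\rm
By H\"older's theorem, $f=1/(1+e^{1/\Gamma})$ satisfies no algebraic differential equation over $K=\C(z)$. It omits $0$ and $1$, so both bounds in Corollary~\ref{defect} are attained for every $L\in K[\partial]$ of positive order. The hypothesis on $f$ is needed, since $\mathrm{sn}\,z$ has three exceptional constants for $L=\partial^2$, as observed in \cite{hk14}.

Next take $L=\partial$, $f=z+1/\Gamma$ and the single target $a_1=z$. The right side of \eqref{main} is $S(r,f)$, whereas Milloux's inequality for $1/\Gamma$ gives $N(r,1/f')\ge T(r,f)-S(r,f)$. So for targets outside the kernel, $N_L^*(r,f)$ cannot be replaced by $N(r,1/L(f))$, whatever equation is excluded.
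\end{example}

Theorem~\ref{forms} also bounds the number of zeros of $L(f)$ from below. Yamanoi \cite{yamanoi13} proved Gol'dberg's conjecture in the form
$$
(n-1)\overline N(r,f)\le N(r,1/f^{(n)})+\varepsilon T(r,f),
$$
for transcendental $f$ and $r$ outside a set of logarithmic density zero. For general monic $L$ of order $n\ge2$, the inequality of Frank, Steinmetz and Weissenborn states that $N(r,L(f))\le N(r,1/L(f))+(2+\varepsilon)N(r,f)+S(r,f)$, unless $f$ is rational in local solutions of $L(y)=0$. See Langley \cite{langley}, who gives a version for distinct zeros. Outside the solutions of one equation, we obtain Yamanoi's constant for every $L$ while counting only distinct zeros.

\begin{theorem}\label{goldberg}
Let $L\in K[\partial]$ have order $n\ge1$, let $b_1,\ldots,b_q\in K$ be distinct, $q\ge1$, and let $\varepsilon>0$. There is a non-zero differential polynomial $P$ over $K$ such that
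$$
(q-1)T(r,L(f))+(n-1)\overline N(r,f)\le\sum_{j=1}^q\overline N\Big(r,\frac1{L(f)-b_j}\Big)+\varepsilon T(r,f)+S(r,f)
$$
whenever $f$ is transcendental, $K\subset\mathcal S(f)$ and $P(f)\not\equiv0$.
\end{theorem}

\begin{proof}
Use the forms $x$, $L(x)$ and $L(x)-b_j$, and now let $\lambda(z)$ be the largest of $0$ and the numbers $\ord_z(L(f)-b_j)$. Then \eqref{local} still holds. At a non-singular pole of $f$ we have $\lambda=0$ and $\nu_{L(f)}=\nu_f+n$. Hence
$$
\omega\ge\max\{\lambda-1,0\}-\nu_{L(f)}+(n-1)\min\{\nu_f,1\},
$$
with a loss of at most $n$ at singular points. Put $u=L(f)$. Theorem~\ref{forms}, together with \eqref{mean} for $u$ and the $b_j$, gives
\begin{align*}
\sum_j(N-\overline N)\Big(r,\frac1{u-b_j}\Big)&-N(r,u)+(n-1)\overline N(r,f)\\
&\le m(r,u)-\sum_jm\Big(r,\frac1{u-b_j}\Big)+\varepsilon T(r,f)+S(r,f).
\end{align*}
The first main theorem completes the proof.
\end{proof}

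Here too an exception is necessary: if $f=\tan z$, then $f''+2if'=2(f+i)(1+f^2)$ has no zeros.

\section{Differential-difference operators}

We now consider operators
\begin{equation}\label{operator}
L(f)(z)=\sum_{\phi\in\Sigma}\sum_{i=0}^{n_\phi}\alpha_{\phi,i}(z)f^{(i)}(\phi(z)),\qquad\alpha_{\phi,n_\phi}\not\equiv0,
\end{equation}
where $\Sigma$ is a finite non-empty set of affine automorphisms of $\C$. Let $G$ be the group generated by $\Sigma$. We call $L$ \emph{admissible} if $G$ is torsion-free and $L$ is not merely multiplication by a function. The first condition says that the multipliers $\phi'$ generate a torsion-free subgroup of $\C\setminus\{0\}$. It always holds for combinations of derivatives and shifts, and it holds for $q$-differences if $q$ is not a root of unity.

We assume that $K$ contains the coefficients of $L$ and is closed under composition with elements of $G$. A \emph{differential-difference polynomial} is a polynomial over $K$ in the expressions $(f\circ\gamma)^{(i)}$ with $\gamma\in G$ and $i\ge0$. The class $\mathcal N_L$ of transcendental meromorphic functions, and the exceptional sets allowed in $S(r,f)$ and $\mathcal S(f)$, are as follows.
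\begin{itemize}
\item If $G$ is trivial, there is no growth condition, and exceptional sets have finite linear measure.
\item If $G$ is a non-trivial group of translations, we require $\log T(r,f)=o(r)$, and exceptional sets have density zero.
\item Otherwise $f$ must have order zero, and exceptional sets have logarithmic density zero.
\end{itemize}
The second growth condition is that of Zheng and Korhonen \cite{zk}, and includes the functions of hyper-order less than one treated in \cite{hk14}. The third is the one used in \cite{hk14}.

\begin{theorem}\label{general}
Let $L$ be admissible, let $a_1,\ldots,a_q\in K$ be distinct, and let $\varepsilon>0$. There is a non-zero differential-difference polynomial $P$ such that every $f\in\mathcal N_L$ with $K\subset\mathcal S(f)$ and $P(f)\not\equiv0$ satisfies
$$
(q-1-\varepsilon)T(r,f)+N_{L,g}(r,f)\le N(r,f)+\sum_{j=1}^qN\Big(r,\frac1{f-a_j}\Big)+S(r,f),
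$$
where
$$
N_{L,g}(r,f)=2N(r,f)-N(r,g)+N_L^*(r,f)
$$
and $g=f'$. The same holds with $g=L(f)$, provided that $L$ is not of the form $f\mapsto\alpha\cdot(f\circ\phi)$.
\end{theorem}

We shall apply Theorem~\ref{forms} to many functions $f\circ\gamma$ at once. The growth conditions are used only in the following lemma.

\begin{lemma}\label{transfer}
Let $f\in\mathcal N_L$ and $\gamma\in G$. Let $\mathfrak m$ be a locally finite positive measure on $\C$ such that $N[\mathfrak m](r)=\int_1^r\mathfrak m(\{|z|\le s\})\,ds/s$ is $O(T(r,f))$ outside an exceptional set. Then its pull-back satisfies $N[\gamma^*\mathfrak m]=N[\mathfrak m]+S(r,f)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is non-trivial. Put $U(r)=N[\mathfrak m](r)+T(r,f)$. If $G$ consists of translations, let $h=|\gamma(0)|$. Comparison of discs gives
$$
(1-o(1))N[\mathfrak m](r-h)-O(1)\le N[\gamma^*\mathfrak m](r)\le(1+o(1))N[\mathfrak m](r+h)+O(1).
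$$
For large $r$ the interval $[r,2r]$ contains a non-exceptional point, so $\log U(r)=o(r)$. Hence, for a suitable fixed $r_0$,
$$
\int_{r_0}^R\log\frac{U(r+h)}{U(r-h)}\,dr\le2h\log U(R+h)=o(R).
$$
The integrand is non-negative, so it tends to zero outside a set of density zero. The increments of $N[\mathfrak m]$ are at most those of $U$, and the claim follows.

In the remaining case $N[\gamma^*\mathfrak m](r)$ lies, up to $O(1)$, between $N[\mathfrak m](r/C)$ and $N[\mathfrak m](Cr)$ for some $C>1$. The same argument applies in the variable $\log r$.
\end{proof}

Apply the lemma to divisors and to the measure defining the Ahlfors--Shimizu characteristic. If $T(r,u)=O(T(r,f))$ outside an exceptional set, we find that replacing $u$ by $u\circ\gamma$ changes each of $T(r,u)$, $N(r,u)$ and $m(r,u)$ by $S(r,f)$. It follows also that
\begin{equation}\label{crude}
N_L^*(r,f)\le C_2T(r,f)+S(r,f),
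\end{equation}
where $C_2$ depends only on $L$ and $q$.

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem~\ref{differential} we may assume that $G$ is non-trivial. The translations in $G$ and the multipliers of $G$ form torsion-free abelian groups, and so both can be ordered. Call $\gamma\in G$ positive if its multiplier is positive in this order, or if it is a positive translation. Write $\gamma_1<\gamma_2$ if $\gamma_2\gamma_1^{-1}$ is positive. This is a total order on $G$ which is invariant under right multiplication. Let $\rho$ and $\sigma$ be the least and greatest elements of $\Sigma$. Reversing the order if necessary, we may assume that $\sigma>\mathrm{id}$.

Let $\eta>0$. The group $G$ is solvable, hence amenable, so by F\o lner's criterion there is a finite non-empty set $B\subset G$, with $p$ elements say, such that
$$
B'=\{\gamma\in B:\phi\gamma\in B\text{ for all }\phi\in\Sigma\}
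$$
has at least $(1-\eta)p$ elements. For the first difference operator, $B$ is a long block of consecutive shifts.

Take variables $x_\gamma$, $\gamma\in B$, and put $\bff=(f\circ\gamma)_{\gamma\in B}$. For $\gamma\in B'$, formula \eqref{operator} gives a form $Y_\gamma$ in the variables $x_{\phi\gamma}$, $\phi\in\Sigma$, such that $Y_\gamma(\bff)=L(f)\circ\gamma$. With $b_j=L(a_j)$, let $\cL$ consist of
$$
x_\gamma,\ \ x_\gamma-a_j\circ\gamma\quad(\gamma\in B),\qquad Y_\gamma,\ \ Y_\gamma-b_j\circ\gamma\quad(\gamma\in B').
$$
Let $P$ be given by Theorem~\ref{forms} with $\eta$ in place of $\varepsilon$. Any choice of one form $x_\gamma-a_j\circ\gamma$ for each $\gamma\in B$ is a basis. By \eqref{mean}, applied to each $f\circ\gamma$, and by Lemma~\ref{transfer},
\begin{equation}\label{upper}
\frac1pN[\omega]\le m(r,f)-\sum_{j=1}^qm\Big(r,\frac1{f-a_j}\Big)+\eta T(r,f)+S(r,f).
\end{equation}

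To bound $\omega$ from below, fix $z$, and write $\lambda_\gamma$, $\nu_\gamma$ and $\nu_\gamma^L$ for the values of $\lambda$, $\nu_f$ and $\nu_{L(f)}$ at $\gamma(z)$. Let $d_\gamma$ be the largest order at $\gamma(z)$ of $f$ and the $f-a_j$, and let $k_\gamma$ be the largest order of $L(f)$ and the $L(f)-b_j$. Filtering by components gives $c(z)=\sum_{\gamma\in B}c(W^\gamma)$, where
$$
W^\gamma=\{h_\gamma:h\in W_{\bk(z)},\ h_\delta=0\text{ for all }\delta<\gamma\}\subset t^{d_\gamma}\cO.
$$
The variable of greatest index in $Y_\gamma$ is $x_{\sigma\gamma}$. So \eqref{odecodim} shows that $c(W^{\sigma\gamma})\ge k_\gamma$ for $\gamma\in B'$, and
\begin{equation}\label{triangular}
c(z)\ge\sum_{\gamma\in B'}\max\{k_\gamma,d_{\sigma\gamma}\}+\sum_{\gamma\in B\setminus\sigma B'}d_\gamma.
\end{equation}
Here $d_\gamma\ge-\nu_\gamma$, and each maximum is at least $\lambda_\gamma-\nu_{\sigma\gamma}$ and at least $\lambda_\gamma-\nu_\gamma^L$. Thus $c(z)$ is not less than either of
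$$
A_1=\sum_{B'}\lambda_\gamma-\sum_B\nu_\gamma,\qquad A_2=\sum_{B'}(\lambda_\gamma-\nu_\gamma^L)-\sum_{B\setminus\sigma B'}\nu_\gamma.
$$
We claim that
\begin{equation}\label{claim1}
\omega(z)\ge A_1-\sum_B\min\{\nu_\gamma,1\}.
\end{equation}
We claim also that, if $L$ is not of the form $f\mapsto\alpha\cdot(f\circ\phi)$ and no point $\gamma(z)$ with $\gamma\in B$ is singular in the sense of Section~3, then
\begin{equation}\label{claim2}
\omega(z)\ge A_2-\sum_{B\setminus\rho B'}\nu_\gamma.
\end{equation}

Suppose first that $\nu_\gamma=0$ for all $\gamma\in B$. Then $A_2\le A_1$, and it is enough to show that $\omega(z)\ge A_1$. This is clear if $A_1=0$. Otherwise let $\gamma_0$ be the least element of $B'$ with $\lambda_{\gamma_0}>0$. Then $d_{\gamma_0}\ge1$. Since $\sigma^{-1}\gamma_0<\gamma_0$, the term of \eqref{triangular} containing $d_{\gamma_0}$ was estimated by $0$ in deriving $A_1$. Hence $c(z)\ge A_1+1$, as required.

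Suppose next that some $\nu_\gamma$ is positive, and let $\gamma_1\in B$ be the greatest such index. Now $\omega(z)=c(z)-1$. This gives \eqref{claim1}, and also \eqref{claim2} unless $\gamma_1=\rho\gamma$ with $\gamma\in B'$. In that case $f\circ\gamma_1$ is the only component of $\bff$ occurring in $Y_\gamma$ which has a pole at $z$. Therefore $\nu_\gamma^L=\nu_{\gamma_1}+n_\rho$ and $\lambda_\gamma=0$. If $\sigma\ne\rho$, then $\sigma\gamma>\gamma_1$ and $d_{\sigma\gamma}\ge0$. If $\sigma=\rho$, then $n_\rho\ge1$ and $d_{\sigma\gamma}\ge-\nu_{\gamma_1}$. Either way $d_{\sigma\gamma}\ge\lambda_\gamma-\nu_\gamma^L+1$, so $c(z)\ge A_2+1$. Both claims are proved.

At the points omitted from \eqref{claim2}, that inequality fails by at most $1$, and these points have counting function $S(r,f)$. Each of $B\setminus B'$, $B\setminus\sigma B'$ and $B\setminus\rho B'$ has at most $\eta p$ elements. We integrate \eqref{claim1} if $g=f'$, and \eqref{claim2} if $g=L(f)$. By Lemma~\ref{transfer} and \eqref{crude},
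$$
\frac1pN[\omega]\ge N_L^*(r,f)-N(r,g)-(C_2+2)\eta T(r,f)-S(r,f).
$$
Together with \eqref{upper} and the choice $\eta=\varepsilon/(C_2+3)$, this gives \eqref{main2}, which is equivalent to the assertion.
\end{proof}

The proof of Corollary~\ref{defect} now gives the following, for each choice of $g$ allowed in Theorem~\ref{general}.

\begin{corollary}\label{defect2}
Let $L$ be admissible, let $f\in\mathcal N_L$ and let $K\subset\mathcal S(f)$. If no non-zero differential-difference polynomial over $K$ annihilates $f$, then
$$
\sum_{a\in K\cup\{\infty\}}\Pi_L(a,f)\le2,
$$
and at most two elements of $K$ are $(L,f)$-exceptional.
\end{corollary}

Take $K=\mathcal S(f)$ and $g=L(f)=\Delta f=f(z+1)-f(z)$. For a non-periodic target $a$ we understand an $a$-pair to be a common zero of $(f-a)(z)$ and $(f-a)(z+1)$. Corollary~\ref{defect2} is then the defect relation proposed in \cite{hk06}, for functions which solve no differential-difference equation, with each finite $a$-pair counted by the smaller of its two multiplicities. Theorem~\ref{general} covers the finer multiplicities of \cite{hk06} too, provided that a point lying over several targets is assigned to only one of them: $N_{\Delta,\Delta f}(r,f)$ is then, up to $S(r,f)$, the counting function of all pole pairs and $a_j$-pairs.

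Without a hypothesis on $f$ the conjecture fails. If $f=ze^{2\pi iz}$, then $\Delta f\not\equiv0$, but every constant multiple of $z$ is $(\Delta,f)$-exceptional. The next example shows that it is not enough to exclude equations over $K$ with a bounded number of shifts.

\begin{example}\label{shifts}\rm
For each $k\ge2$ there is a meromorphic function $f$ of order three such that, with $g=\Delta f$,
\begin{equation}\label{excess}
\Pi_\Delta(\infty,f)+\sum_{j=0}^k\Pi_\Delta(z^j,f)\ge2+\frac1k,
\end{equation}
although any $k$ distinct integer shifts of $f$, together with all their derivatives, are algebraically independent over $\C(z)$.

Put $\zeta=e^{2\pi iz}-1$, $h=\sum_nc_n\zeta^n$ and $\psi_j=\sum_nc_{jn}\zeta^n$ for $0\le j\le k$. Choose all the coefficients algebraically independent over $\Q(\pi i)$, with $|c_n|\asymp\exp(-n^{3/2})$ and $|c_{jn}|\le\exp(-n^2)$. These functions are entire and have period one, with $T(r,h)\asymp r^3$ and $T(r,\psi_j)=O(r^2)$. Their Taylor coefficients at $0$ are algebraically independent, so the functions are differentially independent over $\Q$. They remain so over $\C(z)$, which is a differentially algebraic extension of $\Q$. Let
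$$
u_j=h+\psi_j,\quad U_j=\prod_{i\ne j}u_i,\quad Q=\sum_{j=0}^kU_j,\quad R=\sum_{j=0}^kz^jU_j,\quad f=\frac RQ.
$$
The periodic functions $y_j=U_j/Q$ satisfy $\sum y_j=1$ and $\sum(z+n)^jy_j=f(z+n)$. By Vandermonde's determinant, any $k$ distinct shifts of $f$ generate over $\C(z)$ the same field as the $y_j$. This is the field generated by the $k$ differentially independent functions $u_j/u_0$, $j\ge1$, which proves the independence of the shifts.

As polynomials in $h$, $Q$ and $R$ are coprime. Indeed, $z$ is transcendental over $\C(\psi_0,\ldots,\psi_k)$, so a common root would be a root of every $U_j$, and this is impossible because the $\psi_j$ are distinct. The Valiron--Mohon'ko theorem gives $T(r,f)=kT(r,h)+O(r^2)$. The common zeros of $Q$ and $R$ are zeros of their resultant, and $Q$ is periodic, so
$$
N(r,\Delta f)\le N(r,1/Q)+O(1)=N(r,f)+O(r^2).
$$
Thus $\Pi_\Delta(\infty,f)\ge1$. Finally $f-z^j=u_jR_j/Q$, where $R_j$ is a polynomial in $z$, $h$ and the $\psi_i$ of degree at most $k-1$ in $h$. Since $\Delta(f-z^j)=u_j\Delta R_j/Q$, we get
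$$
\widetilde N_\Delta(r,z^j)\le N(r,1/R_j)+O(1)\le(k-1)T(r,h)+O(r^2).
$$
Hence $\Pi_\Delta(z^j,f)\ge1/k$, and \eqref{excess} follows.
\end{example}

The same construction shows that the condition on $G$ cannot be dropped.

\begin{example}\rm
Let $g=L(f)=f(-z)-f(z)$. Repeat Example~\ref{shifts} with $k=2$, with $\zeta=z^2-1$ and Taylor expansions at $z=1$, and with the targets $0,1,z$ in place of $1,z,z^2$. The auxiliary functions are now even, with $T(r,h)\asymp\log^3r$ and $T(r,\psi_j)=O(\log^2r)$. So $f=y_1+zy_2$ has order zero. The functions $f(z)$ and $f(-z)=y_1-zy_2$ are differentially independent over $\C(z)$, and hence no non-zero differential-difference polynomial over $\C(z)$ annihilates $f$. Nevertheless, the estimates above give
$$
\Pi_L(\infty,f)+\Pi_L(0,f)+\Pi_L(1,f)+\Pi_L(z,f)\ge\frac52.
$$
\end{example}

\end{document}
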